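# Euclidean $k$-Center under Perturbation Resilience: The Threshold is $\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Euclidean $k$-center problem we must cover a finite set in $\mathbb R^d$ by $k$ balls of the smallest possible common radius, with centers anywhere in space. An instance is *$\alpha$-perturbation resilient* if its optimal clustering survives every stretching of the distances by factors of at most $\alpha$. In general metrics, $k$-center becomes tractable exactly at $\alpha=2$. This was also the best bound known in Euclidean space.

We determine the Euclidean threshold. We give a deterministic algorithm, polynomial in the number of points, in $k$ and in the dimension, that solves every $\sqrt3$-perturbation resilient instance exactly. For every $\alpha<\sqrt3$, we show that no polynomial-time algorithm solves all $\alpha$-perturbation resilient instances in the plane, unless $NP=RP$.

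The threshold is therefore the same in every dimension $d\ge2$. It lies strictly below $1.822$, the factor within which the problem is NP-hard to approximate. The main ingredient is a dimension-free geometric lemma that reduces resilient instances to exact cover with each element in at most two sets.

## 1 Introduction

Covering a point set by $k$ small balls is one of the basic problems of clustering and computational geometry. A greedy algorithm gives a 2-approximation [Gon85], and a ratio below $(1+\sqrt7)/2\approx1.822$ is NP-hard even in the plane [FG88]. An approximate solution can also group the points very differently from an optimal one, which matters when the grouping is the object of interest.

Perturbation resilience [BL12, ABS12] describes instances whose optimal clustering does not depend on the exact values of the distances. For a given problem, one asks for the smallest $\alpha$ at which resilient instances can be solved exactly. Balcan, Haghtalab and White [BHW20] answered this for $k$-center in general metrics. They showed that any $\alpha$-approximation is exact on $\alpha$-resilient instances, so $\alpha=2$ suffices, and they proved hardness below 2.

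Neither half of that result determines the answer in Euclidean space. The hard instances have all distances equal to 1 or 2 and need not be Euclidean. The algorithmic argument applies, but improving it would require an approximation ratio below 2, and it could never go below $1.822$. There is also reason to suspect a much smaller threshold: in fixed dimension, discrete $k$-means is tractable under $(1+\epsilon)$-resilience for every $\epsilon>0$ [FKS19]. In this work we find the exact value.

### 1.1 Our results and techniques

Table 1 summarizes the results. Throughout, centers may be placed anywhere in $\mathbb R^d$.

| Setting | Polynomial time | Hard unless $NP=RP$ | Reference |
|---|---|---|---|
| General metrics | $\alpha\ge2$ | $\alpha<2$ | [BHW20] |
| $\mathbb R^d$, $d$ part of the input | $\alpha\ge\sqrt3$ | $\alpha<\sqrt3$ | Theorems 3.1, 4.1 |
| $\mathbb R^d$, any fixed $d\ge2$ | $\alpha\ge\sqrt3$ | $\alpha<\sqrt3$ | Theorems 3.1, 4.1 |

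**Table 1.** Resilience thresholds for $k$-center.

**An exact algorithm under $\sqrt3$-perturbation resilience.** In Section 3 we recover the optimal clustering under resilience to *metric* perturbations, which is the weaker of the two usual assumptions.

Scale the optimal radius to 1. Call a set *closed* if it fits in a unit ball, but adding any other input point raises its radius above $\sqrt3$. We first identify and remove the optimal clusters that have a point close to their own center. All remaining optimal clusters are closed.

Closed sets can overlap, and an optimal cluster may look locally just like a spurious closed set. We prove, however, that *no point lies in three closed sets*. Choosing among them is then a 2-coloring problem. The proof builds a Markov chain from the smallest enclosing balls of three such sets and bounds the variance of its stationary distribution.

**Hardness below $\sqrt3$.** In Section 4 we show that the constant cannot be lowered, even in the plane. Three segments of length 2 meeting at $120^\circ$ are the extremal configuration for our lemma. Using this configuration as a junction, we encode planar exact cover in a honeycomb. The resulting instances satisfy a stronger promise than resilience: only one partition into at most $k$ parts has radius within a factor $\alpha$ of the optimum.

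### 1.2 Related work

**Euclidean $k$-center.** Besides the bounds of [Gon85, FG88], the closest work is the $(1+\sqrt3)$-approximation of Nagarajan, Schieber and Shachnai [NSS13] for Euclidean $k$-supplier. They use the fact that a unit ball contains at most two points at mutual distances greater than $\sqrt3$, and reduce to edge cover. Our lemma is similar in spirit, but it bounds the number of sets through a point. The chains of points in our reduction follow Feder and Greene [FG88].

**Perturbation resilience.** Bilu and Linial [BL12] introduced the notion, and Awasthi, Blum and Sheffet [ABS12] applied it to clustering. Angelidakis, Makarychev and Makarychev [AMM17] defined metric resilience and solved center-based objectives at $\alpha=2$ when centers are input points. Chekuri and Gupta [CG18] proved that the $k$-center LP is integral at $\alpha=2$.

We use two techniques from [BHW20]. One is a perturbation that stretches all distances but caps a few at $\alpha$ times the optimal radius (Lemma 2.3). The other is to obtain resilient hard instances from parsimonious reductions and the Valiant–Vazirani theorem.

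**Resilience in Euclidean space.** Agarwal, Chang, Munagala, Taylor and Welzl [ACM+20] give near-linear time algorithms for $k$-center and related objectives in fixed dimension when $\alpha>2+\sqrt3$. Friggstad, Khodamoradi and Salavatipour [FKS19] treat $k$-means and $k$-median. We know of no earlier algorithm for Euclidean $k$-center at any constant $\alpha<2$.

## 2 Preliminaries and basic properties

An instance consists of a set $P\subset\mathbb Q^d$ of $n$ points and an integer $1\le k<n$. Let $\delta$ be a distance function on $\mathbb R^d$. A *solution* under $\delta$ is a set $X\subset\mathbb R^d$ of at most $k$ centers, together with a map $\sigma$ sending each point of $P$ to a $\delta$-nearest center. Ties may be broken arbitrarily. The *cost* is $\max_p\delta(p,\sigma(p))$, and the *clustering* is the partition of $P$ into the nonempty fibers of $\sigma$. We write $r^*>0$ for the optimal Euclidean cost.

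We call $\delta$ an *$\alpha$-perturbation* if $\|u-v\|\le\delta(u,v)\le\alpha\|u-v\|$ for all $u,v\in\mathbb R^d$.

**Definition 2.1 (Perturbation resilience).** An instance is *$\alpha$-perturbation resilient* ($\alpha$-PR) if all optimal solutions, under all $\alpha$-perturbations, have the same clustering $\mathcal{OPT}$. It is *$\alpha$-metric perturbation resilient* ($\alpha$-MPR) if this holds for the $\alpha$-perturbations that are metrics.

Every $\alpha$-PR instance is $\alpha$-MPR, and both conditions become stronger as $\alpha$ grows.

Let $B(x,t)$ be the closed Euclidean ball. For a finite nonempty set $K$, let $\operatorname{rad}(K)$ and $c(K)$ be the radius and center of its smallest enclosing ball. For rational input, $c(K)$ and $\operatorname{rad}(K)^2$ are rational and can be computed exactly in polynomial time by convex quadratic programming [KTK79].

For a distribution $\mu$ on $\mathbb R^d$ with mean $b$, let $\operatorname{Var}(\mu)=\mathbb E_{u\sim\mu}\|u-b\|^2$. For every $y$,
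$$\mathbb E_{u\sim\mu}\|u-y\|^2=\operatorname{Var}(\mu)+\|b-y\|^2. \tag{1}$$

**Fact 2.2.** Let $K$ be finite and nonempty.

1. There is a distribution on the points of $K$ at distance exactly $\operatorname{rad}(K)$ from $c(K)$ whose mean is $c(K)$. Its variance is $\operatorname{rad}(K)^2$.
2. If $\operatorname{rad}(K)\le1$ and $\operatorname{rad}(K\cup\{z\})>\sqrt3$, then $\|z-c(K)\|>2\sqrt3-1$.

*Proof.* Part 1 is the standard optimality condition for the smallest enclosing ball. For part 2, suppose $\|z-c(K)\|\le2\sqrt3-1$. Move from $c(K)$ toward $z$ by $\min(\sqrt3-1,\|z-c(K)\|)$. The ball of radius $\sqrt3$ around the resulting point contains $K\cup\{z\}$. ∎

We use resilience only through the next lemma, which adapts the capped perturbation of [BHW20] to free centers. Suppose $r^*=1$, and let $X$ be a set of at most $k$ centers with every point of $P$ within distance $\sqrt3$ of $X$. Call $x\in X$ *admissible* for $p\in P$ if one of the following holds:

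- $\operatorname{dist}(p,X)<1$ and $x$ is a Euclidean-nearest center to $p$;
- $\operatorname{dist}(p,X)\ge1$ and $\|p-x\|\le\sqrt3$.

A nearest center is always admissible.

**Lemma 2.3.** If the instance is $\sqrt3$-MPR, then every assignment $\sigma$ of points to admissible centers induces $\mathcal{OPT}$.

*Proof.* Call a pair $\{p,x\}$ with $p\in P$ and $x\in X$ *capped* if $1\le\|p-x\|\le\sqrt3$. Give capped pairs length $\sqrt3$, and give every other pair $\{u,v\}$ length $\sqrt3\|u-v\|$. Let $\delta(u,v)$ be the infimum of the lengths of finite paths from $u$ to $v$. Each length lies between $\|u-v\|$ and $\sqrt3\|u-v\|$, so $\delta$ is a metric $\sqrt3$-perturbation.

A path that uses a capped pair has length at least $\sqrt3$. Any other path has length at least $\sqrt3\|u-v\|$. Thus
$$\delta(u,v)\ge\sqrt3\min(1,\|u-v\|).$$
Since $r^*=1$, every solution costs at least $\sqrt3$ under $\delta$. On the other hand, admissibility gives
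$$\delta(p,\sigma(p))\le\sqrt3\min(1,\operatorname{dist}(p,X))\le\min_{x\in X}\delta(p,x).$$
So $(X,\sigma)$ is a solution under $\delta$ of cost at most $\sqrt3$. It is therefore optimal, and its clustering is $\mathcal{OPT}$. ∎

## 3 Euclidean $k$-center under $\sqrt3$-perturbation resilience

In this section we prove the algorithmic half of the threshold.

**Theorem 3.1.** Algorithm 1 runs in deterministic polynomial time, with $k$ and $d$ part of the input. On every $\sqrt3$-MPR instance it returns an optimal set of centers and the optimal clustering.

**Proof idea.** We would like every optimal cluster to be closed. Suppose a point $z$ could be added to another cluster without pushing that cluster's radius above $\sqrt3$. We move the center of $z$'s own cluster away until it is at distance at least 1 from $z$. Then $z$ has two admissible centers, contradicting Lemma 2.3.

This move may be impossible when $z$ is very close to its own center. We show that clusters containing such a point can be recognized directly. After removing them, we cover the remaining points exactly by closed sets.

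Two definitions are used throughout. They are stated for the scale $r^*=1$.

**Definition 3.2.** A point $z\in K$ is *central* in $K$ if $\|z-c(K)\|<2-\sqrt3$. A nonempty set $K\subseteq Q$ is *closed in $Q$* if $\operatorname{rad}(K)\le1$ and $\operatorname{rad}(K\cup\{z\})>\sqrt3$ for every $z\in Q\setminus K$.

### 3.1 Structure of the optimal clusters

In this subsection the instance is $\sqrt3$-MPR and $r^*=1$. Write $\mathcal{OPT}=\{C_1,\dots,C_m\}$, where $m\le k$, and let $c_i=c(C_i)$. Define
$$V_i=\{x\in\mathbb R^d: C_i\subseteq B(x,\sqrt3)\}.$$
This set is convex and contains $B(c_i,\sqrt3-1)$.

**Lemma 3.3.** Let $z\in C_j$, and suppose some $x_j\in V_j$ satisfies $\|z-x_j\|\ge1$. Then $\operatorname{rad}(C_i\cup\{z\})>\sqrt3$ for every $i\ne j$. The hypothesis holds whenever $z$ is not central in $C_j$.

*Proof.* Take any tuple $(x_1,\dots,x_m)\in V_1\times\dots\times V_m$ as the centers. By Lemma 2.3, every admissible assignment has $m$ nonempty parts. So the centers are distinct, and each of them serves a point.

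It follows that each point has exactly one admissible center. Otherwise we could switch that point alone to a second admissible center. This would join it to a point from which it was separated, and so change the clustering.

In particular, each point has a unique nearest center. The index of that center is a locally constant function of the tuple, so it is constant on the convex set $V_1\times\dots\times V_m$. At the centers of an optimal Euclidean solution, the index for $z\in C_j$ is $j$. Hence $x_j$ is the nearest center to $z$ for every tuple.

Now choose $x_j$ with $\|z-x_j\|\ge1$. Then every center within $\sqrt3$ of $z$ is admissible for $z$. Therefore $\|z-x_i\|>\sqrt3$ for every $i\ne j$ and every $x_i\in V_i$. This says that $\operatorname{rad}(C_i\cup\{z\})>\sqrt3$.

If $z$ is not central, take
$$x_j=c_j+(\sqrt3-1)\frac{c_j-z}{\|c_j-z\|}.$$
Then $x_j\in V_j$ and $\|z-x_j\|\ge(2-\sqrt3)+(\sqrt3-1)=1$. ∎

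A slightly weaker separation holds for all points, central or not.

**Lemma 3.4.** If $z\notin C_i$, then $\|z-c_i\|>4-\sqrt3$.

*Proof.* Let $z\in C_j$, and suppose $D=\|z-c_i\|\le4-\sqrt3<2.27$. Then $D<2\sqrt3-1$. By Fact 2.2(2) and Lemma 3.3, $z$ is central in $C_j$ and no point of $V_j$ is at distance 1 or more from $z$.

Write $c_i=z+De$ with $\|e\|=1$. Since $z-e\notin V_j$, some $y\in C_j$ satisfies $\|y-z+e\|>\sqrt3$. Put $s=\|y-z\|^2$. Then
$$2\langle y-z,e\rangle>2-s,\qquad \sqrt3-1<\|y-z\|<3-\sqrt3,$$
where the last bound uses that $z$ is central. In particular $s<1.61$.

We have $\|y-c_j\|>(\sqrt3-1)-(2-\sqrt3)>2-\sqrt3$, so $y$ is not central. Lemma 3.3 and Fact 2.2(2) give $\|y-c_i\|^2>(2\sqrt3-1)^2>6$. But
$$\|y-c_i\|^2=s+D^2-2D\langle y-z,e\rangle\le s(1+D)+D(D-2)<1.61\cdot3.27+2.27\cdot0.27<6,$$
a contradiction. ∎

This gap lets us list the optimal clusters among polynomially many candidates, in any dimension. Let $\mathcal F$ consist of the sets $P\cap B(b,\|p-b\|)$, where $p\in P$ and $b$ is the average of three points of $P$, with repetitions allowed. The family has at most $n^4$ members and does not depend on the scale. Let $\mathcal M$ consist of the inclusion-maximal sets among the members of $\mathcal F$ of radius at most 1.

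**Lemma 3.5.** Every optimal cluster belongs to $\mathcal M$. Conversely, every member of $\mathcal M$ that has a central point is an optimal cluster.

*Proof.* We use Maurey's sampling argument. Average three independent samples from the distribution of Fact 2.2(1) for $C_i$. The expected squared distance from the average to $c_i$ is at most $1/3$. So some such average $b$ has $\|b-c_i\|<0.58$. All points of $C_i$ are within $1.58$ of $b$. By Lemma 3.4, all other points are farther than $2.26-0.58=1.68$. Hence $C_i\in\mathcal F$.

Suppose $C_i\subseteq K$ and $\operatorname{rad}(K)\le1$. Since $c_i$ lies in the convex hull of $C_i$, it lies in $B(c(K),1)$. Every point of $K$ is then within distance 2 of $c_i$, so $K=C_i$ by Lemma 3.4. Thus $C_i\in\mathcal M$.

Finally, let $w$ be central in $K\in\mathcal M$, and let $C_i$ contain $w$. For $y\in K$,
$$\|y-c_i\|\le\|y-c(K)\|+\|c(K)-w\|+\|w-c_i\|<4-\sqrt3.$$
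Lemma 3.4 gives $K\subseteq C_i$, and maximality gives $K=C_i$. ∎

### 3.2 No point lies in three closed sets

The following lemma is purely geometric and makes no resilience assumption.

**Lemma 3.6.** Let $Q\subset\mathbb R^d$ be finite. No point belongs to three distinct sets that are closed in $Q$.

**Proof idea.** Suppose three closed sets share a point. A point private to one set must be far, on average, from certain points private to the next. Following these points around the three sets defines a Markov chain. In stationarity, the three means are too close to the shared point for the chain to take such long steps. Spreading a distribution out does not help, because any variance pulls its mean closer to the shared point.

*Proof.* Suppose $K_1,K_2,K_3$ are distinct closed sets with a common point, which we take as the origin. Indices are modulo 3. Let $o_i=c(K_i)$, so $\|o_i\|\le1$.

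*Step 1: every point of $K_1\cup K_2\cup K_3$ lies in exactly one of the sets or in all three.*

No closed set is properly contained in another. So for $i\ne j$ there is a point $z\in K_j\setminus K_i$. Fact 2.2(2) gives $\|z-o_i\|>2\sqrt3-1$, and hence $\|o_i-o_j\|>2\sqrt3-2$. By the parallelogram law, every $w\in K_i\cap K_j$ satisfies
$$\Big\|w-\frac{o_i+o_j}2\Big\|^2<1-(\sqrt3-1)^2<0.7^2.$$
This also applies to the origin, so $\|w\|<1.4$.

If $w$ were outside the third set $K_\ell$, then Fact 2.2(2) would give $\|w\|\ge\|w-o_\ell\|-1>2\sqrt3-2>1.4$. This proves the claim. Let $Z_i$ be the set of points that lie only in $K_i$. Each $Z_i$ is nonempty.

*Step 2: for each $z\in Z_i$ there is a distribution $\nu_z$ on $Z_{i+1}$ with*
$$\mathbb E_{w\sim\nu_z}\|z-w\|^2+2\operatorname{Var}(\nu_z)>12. \tag{2}$$

Let $R=\operatorname{rad}(K_{i+1}\cup\{z\})>\sqrt3$. Let $\mu$ be the distribution of Fact 2.2(1) for this set, so $\operatorname{Var}(\mu)=R^2>3$. A distribution on $K_{i+1}$ has variance at most 1 by (1), and a point mass has variance 0. Thus $t=\mu(z)$ lies in $(0,1)$. Let $\nu_z$ be $\mu$ conditioned on $K_{i+1}$.

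Take $w$ in the support of $\nu_z$. It is at distance $R$ from the mean of $\mu$, so (1) gives
$$6<2R^2=\mathbb E_{u\sim\mu}\|u-w\|^2\le t\|z-w\|^2+4(1-t).$$
Therefore $\|z-w\|>2$, and $w\notin K_i$. By Step 1, $w\in Z_{i+1}$.

Let $v=\operatorname{Var}(\nu_z)\le1$, and let $D$ be the distance from $z$ to the mean of $\nu_z$. The left side of (2) equals $D^2+3v$. If it were at most 12, then
$$R^2=t(1-t)D^2+(1-t)v\le12t(1-t)+(1-t)(1-3t)v.$$
For $t\ge1/3$ the right side is at most $12t(1-t)\le3$. For $t<1/3$ it is at most $(1-t)(1+9t)\le25/9$. Both contradict $R^2>3$, which proves (2).

*Step 3: averaging over a stationary distribution.*

Consider the finite Markov chain on $Z_1\cup Z_2\cup Z_3$ that moves from $z$ according to $\nu_z$. Fix a stationary distribution. The chain moves from $Z_i$ to $Z_{i+1}$, so each $Z_i$ has mass $1/3$. Let $\pi_i$ be the conditional distribution on $Z_i$, with mean $b_i$ and variance $v_i$.

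If $z\sim\pi_i$ and $w\sim\nu_z$, then $w\sim\pi_{i+1}$. The law of total variance gives $\mathbb E_z\operatorname{Var}(\nu_z)\le v_{i+1}$. Also,
$$\mathbb E\|z-w\|^2=\|b_i-b_{i+1}\|^2+\mathbb E\|(z-b_i)-(w-b_{i+1})\|^2\le\|b_i-b_{i+1}\|^2+2v_i+2v_{i+1}.$$
Averaging (2) over $z\sim\pi_i$ and summing over $i$, we obtain
$$36<\sum_i\|b_i-b_{i+1}\|^2+6\sum_iv_i. \tag{3}$$

Since $\pi_i$ is supported in $B(o_i,1)$, equation (1) gives $\|b_i-o_i\|^2\le1-v_i$. Hence
$$\|b_i\|^2\le2\|b_i-o_i\|^2+2\|o_i\|^2\le4-2v_i.$$
It follows that
$$\sum_i\|b_i-b_{i+1}\|^2=3\sum_i\|b_i\|^2-\Big\|\sum_ib_i\Big\|^2\le36-6\sum_iv_i,$$
which contradicts (3). ∎

### 3.3 The algorithm

The algorithm tries every candidate radius $r$. In the trial for $r$, the family $\mathcal M$ and Definition 3.2 are interpreted with $r$ as the unit of length.

> **Algorithm 1: Euclidean $k$-center under $\sqrt3$-MPR**
>
> **Input:** $P\subset\mathbb Q^d$ and $k$.
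>
> Construct $\mathcal F$. For each positive $r\in\{\operatorname{rad}(K):K\in\mathcal F\}$, in increasing order:
>
> 1. **Remove clusters with a central point.** Compute $\mathcal M$. Let $\mathcal A$ be the members of $\mathcal M$ that have a central point, and let $Q=P\setminus\bigcup\mathcal A$.
> 2. **Keep the closed sets.** Let $\mathcal C$ be the members of $\mathcal M$ that are contained in $Q$ and closed in $Q$.
> 3. **Solve exact cover.** Find a smallest subfamily $\mathcal B\subseteq\mathcal C$ that partitions $Q$, if there is one.
> 4. **Test.** If $\mathcal B$ exists and $|\mathcal A|+|\mathcal B|\le k$, stop.
>
> **Output:** the centers $\{c(K):K\in\mathcal A\cup\mathcal B\}$ and a nearest-center assignment, or failure if no trial stops.

*Proof of Theorem 3.1.* We first bound the running time. There are at most $n^4$ trials. The tests in steps 1 and 2 compare a rational squared distance with $r^2$, $3r^2$ or $(7-4\sqrt3)r^2$, and can be done exactly in polynomial time.

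By Lemma 3.6, in every trial each point of $Q$ lies in at most two members of $\mathcal C$. If some point lies in none, there is no exact cover. Otherwise, form a graph on $\mathcal C$ by joining sets that intersect. An exact cover must choose exactly one endpoint of every edge. It must also choose every set that is the only one containing some point. These conditions are also sufficient.

In each connected component, deciding whether to choose one set determines all the other choices. So there are at most two possibilities per component. We check both and keep a smallest feasible one. This solves step 3 in polynomial time.

Now suppose the instance is $\sqrt3$-MPR. A successful trial covers $P$ by at most $k$ balls of radius $r$, so no trial with $r<r^*$ succeeds. We have $r^*=\max_i\operatorname{rad}(C_i)$, and Lemma 3.5 shows that this value is tried.

In the trial $r=r^*$, Lemma 3.5 says that $\mathcal A$ consists exactly of the optimal clusters with a central point. Thus $Q$ is the union of the other optimal clusters, and no point of $Q$ is central in its own cluster. By Lemma 3.3, each of these clusters is closed in $Q$, and by Lemma 3.5 it belongs to $\mathcal M$. They form an exact cover of $Q$ by $m-|\mathcal A|$ members of $\mathcal C$.

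The trial therefore succeeds and returns at most $k$ centers of cost at most $r^*$. This solution is optimal, so its clustering is $\mathcal{OPT}$. ∎

## 4 Hardness below $\sqrt3$

In this section we show that Theorem 3.1 is tight in every dimension $d\ge2$.

**Theorem 4.1.** Fix $1\le\alpha<\sqrt3$ and $d\ge2$. Unless $NP=RP$, no polynomial-time algorithm finds the optimal clustering of every $\alpha$-PR instance in $\mathbb R^d$. This holds even under the promise that only one partition of $P$ into at most $k$ parts has all radii at most $\alpha r^*$.

We reduce from the following problem.

**Definition 4.2 (Planar X3C).** We are given a finite universe and a family of three-element subsets whose element–triple incidence graph is planar. A solution is a subfamily that partitions the universe.

We use two published results.

- There is a polynomial-time reduction from 3SAT to Planar X3C that preserves the number of solutions [HMRS98, Section 3]. The decision version was shown NP-complete in [DF86].
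- If a polynomial-time algorithm accepts all 3SAT formulas with exactly one satisfying assignment and rejects all unsatisfiable ones, then $NP=RP$ [VV86].

We may assume that every element lies in some triple.

**The construction.** Call the triple vertices of the incidence graph *hubs*. Replace each element that lies in $t$ triples by a path of $t$ vertices, called *junctions*. Attach its $t$ edges to different junctions, following their cyclic order in a planar embedding. The resulting graph $H$ is planar and has maximum degree 3.

Draw a subdivision of $H$ as a subgraph of a polynomial-size piece of the honeycomb lattice with side length 100. This takes polynomial time. Indeed, an orthogonal grid drawing [Val81] exhibits $H$ as a minor of a polynomial-size square grid, and the honeycomb contracts to the square grid. A minor model of a graph of maximum degree 3 contains a subdivision of that graph.

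Place points on the lattice edges used by the drawing as follows.

1. At each used lattice vertex that is not a hub, place a point. Also place a point at distance 2 from it along each used edge.
2. At each hub, place points at distances 1 and 3 along each of its three edges. The three points at distance 1 are its *ports*. No point is placed at the hub itself.
3. The remaining middle part of each used lattice edge has length 95 or 96. Divide it into 50 or 51 equal steps, placing a point after each step. These steps have length between $1.86$ and $1.92$.

Each edge of $H$ has become a path of points, which we call a *wire*. Its two ends are ports or junctions. Use the freedom in rule 3 to give every wire an even number of steps.

Let $P_0$ be the resulting set. A *block* is either a pair of consecutive points on a wire or the three ports of a hub. Every block has radius at most 1.

**Lemma 4.3.** Every subset of $P_0$ of diameter less than $2\sqrt3$ is contained in a block.

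*Proof.* Two nonconsecutive points on the same lattice edge are at distance at least $3.72>2\sqrt3$. Points on disjoint lattice edges are much farther apart.

Consider points on two different lattice edges, at distances $s,t>0$ from their common vertex. Their squared distance is $s^2+st+t^2$. If the vertex is not a hub, then $s,t\ge2$, and this is at least 12. If it is a hub, this is at least 13 unless both points are ports.

So any two points at distance less than $2\sqrt3$ share a block. The only triangles in the graph of such pairs are the port triples, and the lemma follows. ∎

**Lemma 4.4.** The partitions of $P_0$ into blocks are in bijection with the solutions of the X3C instance.

*Proof.* A wire has an odd number of interior points. In a partition into blocks, the pairs chosen from a wire therefore cover exactly one of its two ends. Each choice of end determines these pairs uniquely.

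A port is covered either by its hub's triple or by its wire. So if a hub's triple is chosen, its three wires cover their junction ends. If it is not chosen, they cover the ports.

Consider an element with $t$ junctions. Its $t-1$ internal wires cover $t-1$ distinct junctions. Exactly one junction is left for a wire coming from a chosen hub. Thus the chosen hubs form an exact cover of the universe.

Conversely, an exact cover selects one junction for each element. Each internal wire is then forced to cover its end farther from that junction. This gives exactly one partition into blocks. ∎

*Proof of Theorem 4.1.* Give ports and junctions weight $1/3$, and alternate the weights $1/3$ and $2/3$ along each wire. This is consistent because every wire has an even number of steps. Every block has weight exactly 1. Let $k$ be the total weight of $P_0$. If $k$ is not an integer, there is no partition into blocks and we reject the formula.

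Fix $\eta>0$ with $\alpha(1+\eta)<\sqrt3-\eta$. Move each point of $P_0$ by at most $\eta$ to a rational point of polynomial bit length, keeping the points distinct. Call the resulting set $P$, and regard the plane as a subspace of $\mathbb R^d$. Blocks now have radius at most $1+\eta$. By Lemma 4.3, every subset of $P$ of radius less than $\sqrt3-\eta$ is contained in a block.

Suppose the formula has exactly one satisfying assignment. By Lemma 4.4, there is exactly one partition $\mathcal B$ of $P$ into blocks. It has $k$ parts, so $r^*\le1+\eta$.

Take any partition of $P$ into at most $k$ parts of radius at most $\alpha r^*<\sqrt3-\eta$. Each part lies in a block, so it has weight at most 1, with equality only if it is the whole block. The total weight is $k$. Hence every part is a whole block, and the partition is $\mathcal B$. This proves the stronger promise in the theorem.

Under any $\alpha$-perturbation, an optimal solution costs at most $\alpha r^*$. Perturbations do not shorten distances, so its clusters have Euclidean radius at most $\alpha r^*$. Its clustering is therefore $\mathcal B$, and the instance is $\alpha$-PR.

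Now run the supposed algorithm on $(P,k)$ for its polynomial time bound, and accept exactly when it returns a partition into blocks. We accept every formula with exactly one satisfying assignment. By Lemma 4.4, we reject every unsatisfiable formula. Thus $NP=RP$. ∎

## 5 Conclusion

Euclidean $k$-center is solvable in polynomial time under $\alpha$-perturbation resilience for $\alpha\ge\sqrt3$, and is hard for every smaller $\alpha$ unless $NP=RP$. The threshold is the same in the plane as in unbounded dimension, and the same for metric and unrestricted perturbations. Since $\sqrt3<1.822$, resilience permits exact recovery at a value that no polynomial-time approximation ratio can reach unless $P=NP$.

Our proof moves centers continuously, so it does not determine the threshold when centers must be input points. It also leaves open the worst-case approximation ratio of Euclidean $k$-center.
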